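# Persistent Currents and Magnetization of Interacting Two-Dimensional Electrons at Any Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between persistent current and orbital magnetization is proved for a two-dimensional gas of interacting electrons in a nonzero homogeneous magnetic field. The repulsion is short ranged and of arbitrary strength, and the temperature is arbitrary, zero included. No gap, decay of correlations or rotation invariance is assumed. The coarse-grained current and the magnetization per unit area both converge to the derivative of the pressure with respect to the field, which is shown to exist for all but countably many fields. The result is applied to point vortices, to a thick ring, to the quantum Hall geometry and to a random impurity potential.

## 1. Introduction

A thin loop which carries a current $I$ around a region $\Lambda$ has the magnetic moment

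$$M=I\,|\Lambda| .\tag{1}$$

Desbois, Ouvry and Texier [1] extended (1) to planar quantum systems invariant by translation and rotation, with $I$ the equilibrium current through a half-line. Their derivation concerns independent electrons and uses a conditionally convergent integral over the plane. In terms of the pressure $p$ of the infinite system, one also expects

$$I=\frac{\partial p}{\partial B}.\tag{2}$$

Do these relations survive strong interactions at low temperature?

For independent particles, (2) was proved by Macris, Martin and Pulé [2] and by Kunz [3]. Cornean, Moscolari and Teufel [4] proved it in periodic and random potentials, at positive temperature and, in a spectral gap, in the zero temperature limit. With interactions, it is known for Boltzmann particles at low activity [2]. The closest result is that of Lampart, Moscolari, Teufel and Wessel [5], for lattice fermions at positive temperature. It assumes local indistinguishability of the Gibbs state, a property known at high temperature. At zero temperature, the edge conductance has been controlled for weakly interacting lattice models [6]. The physical arguments for strongly interacting fluids [7, 8, 9] rely on a local description of the gas.

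We prove (1) and (2) for interacting electrons in the continuum, at any temperature and with no hypothesis on the equilibrium state. The precise statement closes Section 2. It is then applied to

- a sample containing point vortices, and a thick ring, whose persistent current is shown to be at most of the order of its inverse size,
- a weak electric field, where incompressibility alone fixes the Hall conductance,
- a random impurity potential of arbitrary strength.

As in [1], the current is probed with a fictitious flux. We combine Bloch's variational argument [10] with the radial drift which accompanies Laughlin's flux insertion [11], and conclude by a convexity argument in the manner of Griffiths [12]. The balance between stress and Lorentz force that underlies the method is discussed in [8]. The new step is inequality (21): if the electrons drift with the flux, the second order cost of the insertion does not grow with the sample.

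Local bounds on the equilibrium state are derived in Appendix A, and the thermodynamic limit in Appendix B.

## 2. Definitions and General Formalism

### 2.1 The model

We set $\hbar=m_e=e=k_B=1$ and write $x^\perp=(-x_2,x_1)$, $x\wedge y=x^\perp\cdot y$. Let $\Lambda$ be a bounded open set, $A$ a vector potential smooth in $\Lambda$, and $V$ a bounded potential. Put $\Pi=-i\nabla-A$ and $h=\Pi^2/2$, with Dirichlet conditions (the Friedrichs extension from $C_c^\infty(\Lambda)$). On the Fock space of spin $1/2$ fermions, consider

$$K=\sum_i\Big(h_i+V(x_i)-\mu-\frac Z2\sigma_{z,i}\Big)+\sum_{i<j}w(x_i-x_j).\tag{3}$$

The Zeeman energy $Z$ is kept fixed when the field varies, so currents and magnetizations are the orbital ones.

The interaction $w\ge0$ is even, is $C^2$ away from the origin, and satisfies

$$|z|^k|\nabla^kw(z)|\le C\,W(z)\quad(k=0,1,2),\qquad W(z)=|z|^{-\alpha}(1+|z|)^{\alpha-4}.\tag{4}$$

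Here either $\alpha=0$, or $\alpha=1$ and $w(z)\ge c/|z|$ near the origin, with $c>0$. This allows $w=0$, anisotropic interactions, and the screened Coulomb potential $e^{-|z|}/|z|$ with any positive coupling constant.

For $T>0$, the grand potential is $\Omega=-T\ln\mathrm{Tr}\,e^{-K/T}$ and $\langle\cdot\rangle$ is the Gibbs state. For $T=0$, $\Omega$ is the lowest eigenvalue of $K$ and $\langle\cdot\rangle$ is any mixture of ground states. All our observables conserve the particle number, so we may take the state to commute with it. In both cases the state minimizes the energy minus $T$ times the entropy, and the minimum is $\Omega$.

The samples are $\Lambda=L\Lambda_1$, with $L$ large. Here $\Lambda_1$ is a bounded Lipschitz domain, possibly with holes, from which finitely many points may be removed. We require $\nabla\wedge A=B>0$ in $\Lambda$. The fluxes through the holes and the removed points are arbitrary. With $d(x)=\mathrm{dist}(x,\partial\Lambda)$, the potential is

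$$V(x)=U(x/L)+V_e(x).$$

The function $U$ is $C^2$ on the plane. The edge potential $V_e$ is bounded and vanishes for $d>1$.

Constants $C$ may depend on $\Lambda_1$, $w$, $U$, $Z$, a bound on $|V_e|$, and compact intervals in which $B>0$, $\mu$ and $T\ge0$ vary. We use three standard properties of such samples, for $1\le s\le cL$:

- the set $\{d\le s\}$ has area at most $CLs$;
- every boundary point is within $Cs$ of a point of $\Lambda$ where $d\ge s$;
- the set $\{d\le6\}$ meets any disc of radius $s'\ge 1$ in an area at most $Cs'$.

### 2.2 Current and magnetization

The current density $j(y)=\mathrm{Re}\langle\sum_i\delta(y-x_i)\Pi_i\rangle$ is integrable, and we extend it by zero outside $\Lambda$. Minimality under the unitaries $\exp(i\sum_if(x_i))$ gives $\nabla\cdot j=0$ in the whole plane. Following [1], the current through a half-line starting at $x$, averaged over its direction, and the magnetization are

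$$I(x)=\frac1{2\pi}\int\frac{(y-x)\wedge j(y)}{|y-x|^2}\,dy,\qquad M=\frac12\int y\wedge j(y)\,dy.\tag{5}$$

Current conservation, followed by an integration by parts, gives

$$j=(\partial_2I,-\partial_1I),\qquad M=\int_{\mathbb R^2}I(x)\,dx.\tag{6}$$

Thus $I$ is the familiar stream function, or local magnetization [13]. The direction of the half-line is immaterial, $I$ vanishes in the exterior of the sample, and $I$ is constant in each hole.

The problem is to show that $I$ is uniform in the bulk and to find its value. We do this after coarse graining. Fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, and set

$$\chi_r(y)=\chi(|y|-r),\qquad S=\int\chi_r,\qquad I_r=\frac1S\,\chi_r*I.\tag{7}$$

Throughout, $r\ge r_0$, where $r_0\ge4$ is a sufficiently large constant.

The following estimates are proved in the appendices. They hold for every bounded open $\Lambda$ and every $A$, and depend on $V$ only through $\sup|V|$. Let $\Delta,\Delta'$ be unit squares of a fixed lattice, and $N_\Delta$ the number of electrons in $\Delta$. Then

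$$\langle N_\Delta\rangle+\Big\langle\sum_i\Pi_i\cdot1_\Delta(x_i)\Pi_i\Big\rangle\le C,\qquad\text{hence}\qquad\int_\Delta|j|\le C,\tag{8}$$

$$\Big\langle\sum_{i\ne j}1_\Delta(x_i)1_{\Delta'}(x_j)W(x_i-x_j)\Big\rangle\le C\,(1+\mathrm{dist}(\Delta,\Delta'))^{-4}.\tag{9}$$

Let $\mathcal N(Y)$ count the unit squares which meet a set $Y$. For any open $\Lambda'\subset\Lambda$, and any open square or disc $P\subset\Lambda$ of perimeter $|\partial P|\ge4$,

$$0\le\Omega(\Lambda')-\Omega(\Lambda)\le C\,\mathcal N(\Lambda\setminus\Lambda'),\tag{10}$$

$$|\Omega(\Lambda)-\Omega(P)-\Omega(\Lambda\setminus\overline P)|\le C\,|\partial P|.\tag{11}$$

Finally, for $V=0$ and a constant field, there is a pressure $0\le p(B,\mu)\le C$ such that, for a disc $P$ of radius $s\ge2$,

$$\big|\Omega(P)+p(B,\mu)|P|\big|\le Cs\ln s,\qquad|p(B',\mu)-p(B,\mu)|\le C|B'-B|^{1/2}.\tag{12}$$

### 2.3 Flux insertion with drift

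Take a point $x$, in $\Lambda$ or in a hole, with $d(x)\ge r^2$. Use it as the origin, with polar angle $\theta$. Define

$$F(s)=\int_0^s\chi(s'-r)\,s'\,ds',\qquad G(y)=\frac{F(|y|)}{|y|^2},\qquad a=G\,y^\perp=F\,\nabla\theta .$$

The potential $a$ is that of point vortices distributed with density $\chi_r$. By (5) and Fubini's theorem,

$$\int a\cdot j=S\,I_r(x).\tag{13}$$

Adding $\tau a$ to $A$ at fixed state has a diamagnetic cost of order $\tau^2r^4\ln(L/r)$, which is too large to be useful. We therefore move the electrons as well.

**The new field.** For $|\tau|\le\tau_0\le1/2$, let

$$g=\sqrt{1+2\tau G}-1,\qquad\varphi_0(y)=(1+g)\,y .$$

The diffeomorphism $\varphi_0$ dilates the disc $|y|<r-1$ by $\sqrt{1+\tau}$ and preserves areas for $|y|>r$. Regard vector potentials as one-forms, and define $A'=A+a'$ through the pull-back $\varphi_0^*a'=-\tau Ba$.

Let $P\subset P'$ be the images under $\varphi_0$ of the discs of radii $r-1$ and $r$. Their radii differ by $O(1)$, and

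$$B+\nabla\wedge a'=\frac B{1+\tau}\ \text{ in }P,\qquad a'=-\frac{\tau BS}{2\pi}\nabla\theta\ \text{ outside }P'.$$

**The displacement.** The drift has to stop at the walls. Choose a smooth function $0\le\eta\le1$ with uniformly bounded first and second derivatives. It vanishes outside $\Lambda$ and for $d\le1$, and equals $1$ in $\Lambda$ for $d\ge2$. Set

$$\varphi(y)=(1+\eta g)\,y,\qquad J=\det D\varphi.\tag{14}$$

To measure the strain, introduce

$$\zeta=\min(1,r^2/|y|^2),\qquad\Gamma=\{y\in\Lambda:d(y)\le2\},\qquad\omega=\zeta\,(1_\Lambda+|y|\,1_\Gamma).$$

On $\Gamma$ we have $|y|\ge r^2/2$, so $\omega\le3$. The identity $y\cdot\nabla G=\chi_r-2G$ gives $G+|y||\nabla G|+|y||\nabla^2G|\le C\zeta$. Also, $\partial_\tau^kg$ is a constant times $G^k(1+2\tau G)^{1/2-k}$. Hence, for $k=1,2$,

$$|\partial_\tau^k\varphi|\le C\zeta^k|y|,\qquad|\partial_\tau^kD\varphi|+|\partial_\tau^kD^2\varphi|\le C\omega^k.\tag{15}$$

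Fix $\tau_0$ so that $\|D\varphi-1\|\le1/2$. The maps $\varphi^s(y)=y+s(\varphi(y)-y)$, $0\le s\le1$, are then diffeomorphisms of the plane. They fix the complement of $\Lambda$ and the layer $d\le1$ pointwise. So they map $\Lambda$ onto itself, and $V_e\circ\varphi=V_e$.

Let $\omega_*(y)$ be the supremum of $\omega$ within distance $4$ of $y$. A sum over dyadic annuli gives $\int_{d(y)\le6}|y|^{-2}dy\le C/d(x)$. Therefore

$$\int\omega_*^2\le C\kappa,\qquad\kappa=\begin{cases}r^2&\text{if }x\in\Lambda,\\ r^4/d(x)&\text{if }x\text{ is in a hole.}\end{cases}\tag{16}$$

**Cancellation of the vector potential.** Put

$$f(y)=\int_0^1A(\varphi^s(y))\cdot(\varphi(y)-y)\,ds,$$

a smooth function with compact support in $\Lambda$. Differentiating $(\varphi^s)^*A$ in $s$ and using $\nabla\wedge A=B$, we find

$$(\varphi^*A-A-\nabla f)_l=B\int_0^1(\varphi-y)\wedge\partial_l\varphi^s\,ds=B\Big(\eta g+\frac{\eta^2g^2}2\Big)y^\perp_l.\tag{17}$$

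Moreover $\varphi^*a'=-\tau Ba$ in all of $\Lambda$. Off $\Gamma$ this holds because $\varphi=\varphi_0$. On $\Gamma$ it holds because $y$ and $\varphi(y)$ both lie outside $P'$ and $\varphi$ preserves $\theta$. Since $\tau G=g+g^2/2$,

$$\varphi^*A'=A+\nabla f+\delta,\qquad\delta=B\Big(\eta g+\frac{\eta^2g^2}2-g-\frac{g^2}2\Big)y^\perp.\tag{18}$$

The mismatch $\delta$ vanishes in $\Lambda\setminus\Gamma$, and $|\partial_\tau^k\delta|\le C\omega^k$ for $k=1,2$.

**The trial state.** Apply to every electron the unitary map $\psi\mapsto\psi'$ defined by $\psi'(\varphi(y))=J^{-1/2}e^{if}\psi(y)$. It preserves the Dirichlet form domain and the entropy. Changing variables and writing $|X|^2=X^\dagger\cdot X$, we obtain the energy of the displaced state in the potential $A'$:

$$\begin{aligned}E(\tau)=\Big\langle&\sum_i\Big[\frac12\Big|(D\varphi)^{-\mathsf T}\Big(\Pi-\delta+\frac i2\nabla\ln J\Big)\Big|^2+V\circ\varphi-\mu-\frac Z2\sigma_z\Big]_i\\&+\sum_{i<j}w\big(\varphi(y_i)-\varphi(y_j)\big)\Big\rangle .\end{aligned}\tag{19}$$

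The average is taken in the original state. By (17), the energy $\tilde E(\tau)$ of the same displaced state in the potential $A$ is given by (19) with $\delta+\tau Ba$ in place of $\delta$. The variational principle yields

$$\Omega[A']-\Omega[A]\le E(\tau)-E(0),\qquad0\le\tilde E(\tau)-E(0).\tag{20}$$

**Second order.** We claim that $|E''(\tau)|\le C\kappa$.

The coefficients of the kinetic term are smooth functions of $D\varphi$, $D^2\varphi$ and $\delta$, which stay in a fixed compact set. By (15), their second derivatives in $\tau$ are at most $C\omega^2$. Since $|y|\le CL$ in $\Lambda$, (15) also gives $|\partial_\tau^2(V\circ\varphi)|\le C\zeta^2\le C\omega^2$. By (8), the one-body terms contribute at most $C\int\omega_*^2$.

For a pair, let $z=y-y'$. Then $\varphi(y)-\varphi(y')=\int_0^1D\varphi(y'+sz)\,z\,ds$ has length between $|z|/2$ and $3|z|/2$. By (4), (15) and the Cauchy–Schwarz inequality,

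$$\big|\partial_\tau^2w(\varphi(y)-\varphi(y'))\big|\le C\,W(z)\int_0^1\omega(y'+sz)^2\,ds .$$

For $y\in\Delta$ and $y'\in\Delta'$, the point $y'+sz$ is within distance $1$ of the corresponding point on the segment joining the two centres. Apply (9), and sum first over $\Delta'$ at fixed $s$ and fixed relative position of the squares. This produces a factor $C\int\omega_*^2$. The remaining sum over relative positions converges. With (16), the claim follows. The same bounds justify differentiating under the average.

**First order.** The second inequality in (20) holds for both signs of $\tau$, so $\tilde E'(0)=0$. From (19), $\tilde E'(0)-E'(0)=-B\int a\cdot j$. By (13), $E'(0)=BS\,I_r(x)$. Taylor's formula and (20) now give

$$\boxed{\ \Omega[A']-\Omega[A]\le\tau BS\,I_r(x)+C\kappa\,\tau^2\ }\qquad(|\tau|\le\tau_0).\tag{21}$$

### 2.4 Comparison with the pressure

Choose $\tau BS\in2\pi\mathbb Z$. Then $A'$ and $A$ are gauge equivalent outside $P'$.

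Suppose first that $x\in\Lambda$. By (10) and (11), for either potential,

$$\Omega(\Lambda)=\Omega(P)+\Omega(\Lambda\setminus\overline{P'})+O(r).$$

The second term is the same for $A$ and $A'$. On $P$, the potential $V$ differs from its value at $x$ by $O(r/L)$. By (8) and the variational principle, replacing it by this value changes $\Omega(P)$ by $O(r^3/L)=O(r)$. Thus (12) gives

$$\Omega[A']-\Omega[A]=-|P|\,\big[p(B+t,\mu_x)-p(B,\mu_x)\big]+O(r\ln r),\tag{22}$$

where $t=-\tau B/(1+\tau)$ and $\mu_x=\mu-U(x/L)$.

Now $|P|=(1+\tau)S+O(r)$ and $\tau B=-(1+\tau)t$. Insert (22) in (21) and divide by $(1+\tau)S$:

$$t\,I_r(x)\le p(B+t,\mu_x)-p(B,\mu_x)+C\Big(t^2+\frac{\ln r}r\Big).\tag{23}$$

So far $t$ belongs to a grid of spacing $O(r^{-2})$ in a fixed neighbourhood of $0$. Two grid points of order one and of opposite signs give $|I_r(x)|\le C$. This bound and the Hölder estimate in (12) extend (23) to a whole interval $|t|\le t_0$, with an additional error $O(1/r)$.

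Take $U=0$, and let $L,r\to\infty$ along a sequence on which $I_r(x)$ converges, say to $\iota$. Then

$$p(B+t,\mu)\ge p(B,\mu)+\iota t-Ct^2\qquad(|t|\le t_0).$$

The continuous function $p+CB^2$ therefore has a local supporting line at every point, so it is convex. In particular $p$ has one-sided derivatives $m_-\le m_+$ in $B$.

For general $U$, the choice $t=\pm\epsilon$ in (23), with $\epsilon=(\ln r/r)^{1/2}$, gives

$$\frac{p(B,\mu_x)-p(B-\epsilon,\mu_x)}\epsilon-C\epsilon\le I_r(x)\le\frac{p(B+\epsilon,\mu_x)-p(B,\mu_x)}\epsilon+C\epsilon .\tag{24}$$

Suppose next that $x$ is in a hole, with $d(x)\ge cL$. Take $r=r_0$ and $\tau BS=\pm2\pi$. All of $\Lambda$ lies outside $P'$, so the left side of (21) vanishes. Since $I$ is constant in the hole,

$$|I_{\rm hole}|\le C/L.\tag{25}$$

### 2.5 The magnetization

To integrate (24), we need a bound on $I_r$ near the walls. By (6) and (8), $|\nabla I_r|\le C$ for all $r\ge r_0$.

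We know that $I_{r_0}$ is bounded at the points of $\Lambda$ where $d\ge r_0^2$. Every point with $d\le r_0^2$ is at a bounded distance from one of these. In the rest of the plane $I_{r_0}$ is locally constant. So $I_{r_0}$ is bounded everywhere.

Next, $I_r$ differs by at most $Cr_0$ from its own coarse graining at scale $r_0$. The latter equals $\chi_r*I_{r_0}/S$. Hence $|I_r|\le C$ everywhere, uniformly in $r$.

From (6) and (25) we now get

$$M=\int_{\mathbb R^2}I_r=\int_{x\in\Lambda,\ d(x)\ge r^2}I_r(x)\,dx+O(Lr^2).\tag{26}$$

Take $U=0$ and $r=L^{2/5}$, so that $r^2/L\le\epsilon$. Then $M/|\Lambda|$ also satisfies the bounds (24).

A convex function is differentiable outside a countable set and has a second order Taylor expansion almost everywhere. At a point of the latter kind, the difference quotients in (24) equal $\partial p/\partial B+O(\epsilon)$. We have proved the following.

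**Theorem.** *Let $w$ be as in Section 2.1, let $T\ge0$, and fix $\mu$.*

*(a) On every compact interval of $B>0$, the function $p+CB^2$ is convex for some $C$. The one-sided derivatives $m_-\le m_+$ of $p$ coincide outside a countable set of fields.*

*(b) For every $B>0$, the current obeys (24) at all $x\in\Lambda$ with $d(x)\ge r^2$, and (25) in every hole.*

*(c) Let $U=0$ and $L,r\to\infty$, with $x\in\Lambda$ and $d(x)\ge r^2$. All limit points of $I_r(x)$ and of $M/|\Lambda|$ lie in $[m_-,m_+]$. When $m_-=m_+$,*

$$\lim I_r(x)=\lim\frac M{|\Lambda|}=\frac{\partial p}{\partial B},\tag{27}$$

*uniformly in $x$, in the edge potential, in the fluxes and in the choice of ground state.*

*(d) For almost every $B>0$, the errors in (27) are $O(r^{-1/2}\sqrt{\ln r})$ for the current and $O(L^{-1/5}\sqrt{\ln L})$ for the magnetization, with constants depending on $B$, $\mu$ and $T$.*

The radius $r$ may grow arbitrarily slowly with $L$, and $x$ may be taken at distance $r^2$ from the outer wall. To any prescribed accuracy, the current thus flows in an edge layer whose width is independent of the size of the sample.

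## 3. Applications

### 3.1 The case of the ideal gas

As a check, take $w=0$ and $\mu_\sigma=\mu+Z\sigma/2$. The pressure is given by Landau's formula

$$p=\frac{BT}{2\pi}\sum_{\sigma=\pm1}\sum_{n\ge0}\ln\Big(1+e^{(\mu_\sigma-B(n+1/2))/T}\Big).$$

At low fugacity $p$ is proportional to $B/\sinh b$, with $b=B/2T$. Then (27) gives a current equal to the density times $\frac12(1/b-\coth b)$, in agreement with [1].

At $T=0$,

$$p=\frac B{2\pi}\sum_{\sigma,n}\big(\mu_\sigma-B(n+1/2)\big)_+ .$$

Its derivative jumps upward by $\mu_\sigma/2\pi$ each time a Landau level empties. Exceptional fields therefore do occur. Part (a) shows that, for any of our interactions, such a jump can never be downward.

Between jumps, $\partial_B^2p=-\sum_\sigma\nu_\sigma^2/2\pi$, where $\nu_\sigma$ counts the filled levels. So the constant in (a) cannot be uniform as $B\to0$.

### 3.2 The case of point vortices and of a thick ring

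A point removed from $\Lambda$ and threaded by a flux is a hard-core vortex. By (27), finitely many such vortices change neither the limiting magnetization nor the coarse-grained current far from them. For the magnetization of one electron, this was found by explicit computation in [1].

Let now $\Lambda$ be a ring whose width is comparable to its radius $L$, threaded by a flux $\Phi$. The net current around the ring is $I_{\rm hole}$, which equals $-\partial\Omega/\partial\Phi$ at $T>0$. Bloch's argument and its refinement by Vignale [10] bound it by a quantity of the order of width over radius, here a constant. Its decay was known for gapped lattice systems [14]. Equation (25) gives the bound $C/L$ without a gap, for every $B>0$, every flux and every temperature. The inner and outer edge currents cancel to this accuracy even when the two edge potentials are different.

### 3.3 The case of an electric field

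A linear $U$ describes a weak uniform electric field, and a quadratic $U$ a harmonic well. Fix $y\in\Lambda_1$, and let $L,r\to\infty$ with $r^2/L\to0$. By (24),

$$I_r(Ly)\longrightarrow\frac{\partial p}{\partial B}\big(B,\mu-U(y)\big)\tag{28}$$

whenever this derivative exists. This proves, for the present model, the local relation between current and magnetization used by Geller and Vignale [7].

Suppose that the gas is incompressible at filling factor $\nu$, in the sense that $\partial p/\partial\mu=\nu B/2\pi$ on an open rectangle of the $(B,\mu)$ plane. There $p=\nu B\mu/2\pi-e(B)$, and by (a) the function $e$ is differentiable outside a countable set. Take $B$ outside this set, and two points $y,y'$ whose local chemical potentials lie on the plateau. By (28), the current which passes between them satisfies

$$I_r(Ly)-I_r(Ly')\longrightarrow\frac\nu{2\pi}\big(U(y')-U(y)\big).\tag{29}$$

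This holds even if compressible regions separate the two points. Similarly, for $U=0$, a shift of $\mu$ within the plateau changes the edge current by $\nu/2\pi$ times that shift.

In ordinary units both conductances equal $\nu e^2/h$. This makes the thermodynamic argument of Středa and MacDonald [15] rigorous, for integer or fractional $\nu$, with no assumption on the structure of the edge. The existence of a fractional plateau is a hypothesis, which we do not prove.

## 4. The Random Impurity Problem

In [1], relation (1) is also used for systems which are translation invariant only on average. We now obtain such an extension with interactions. Add to $V$ the potential

$$v(X(x)),\qquad X(x)=\int u(x-z)\,\xi(z)\,dz.\tag{30}$$

Here $\xi$ is Gaussian white noise, $u$ is real, smooth and supported in the unit disc, and $v$ is a real $C^2$ function, bounded together with its first two derivatives. The strength of the disorder is arbitrary. At $T=0$ the state is chosen measurably in $\xi$. A bar denotes the disorder average.

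The potential is bounded, so (8)–(11) hold for each realization with non-random constants. The proof of (12) applies to $\overline\Omega$, which is translation invariant, and defines the quenched pressure. Only (21) needs a new argument.

We let the disorder drift together with the electrons. On test functions $\phi$, define

$$\xi_\tau(\phi)=\xi\big(J^{1/2}\,\phi\circ\varphi\big).$$

The map $\phi\mapsto J^{1/2}\phi\circ\varphi$ is orthogonal in $L^2(\mathbb R^2)$. Hence $\xi_\tau$ is again white noise, even where $\varphi$ does not preserve areas.

Use the displaced equilibrium state of the realization $\xi$ as a trial state for the realization $\xi_\tau$. The two realizations have the same law, so both inequalities (20) hold after averaging. The energies $E$ and $\tilde E$ acquire the same additional term,

$$\Big\langle\sum_iv(X_\tau(y_i))\Big\rangle,\qquad X_\tau(y)=\int u\big(\varphi(y)-\varphi(z)\big)\,J(z)^{1/2}\,\xi(z)\,dz.\tag{31}$$

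The kernel in (31) vanishes for $|y-z|>2$. By (15), its $k$-th derivative in $\tau$ ($k=1,2$), with up to two further derivatives in $y$, is bounded by $C\sup_{|y'-y|\le2}\omega(y')^k$. The variance of a white noise integral is the squared $L^2$ norm of its kernel. The Sobolev embedding $H^2(\Delta)\subset L^\infty(\Delta)$ therefore gives

$$\overline{\sup_\Delta|\partial_\tau^kX_\tau|^2}\le C\inf_\Delta\omega_*^{2k},\qquad\text{hence}\qquad\overline{\sup_\Delta|\partial_\tau^2v(X_\tau)|}\le C\inf_\Delta\omega_*^2 .$$

With (8) and (16), we get $\overline{|E''(\tau)|}\le C\kappa$. Taylor's formula with integral remainder may thus be averaged, for $\tilde E$ as well as for $E$. As before, $\overline{\tilde E'(0)}=0$ and $\overline{E'(0)}=BS\,\overline{I_r(x)}$. This proves the averaged form of (21).

Sections 2.4 and 2.5 now apply to averaged quantities, with only $U$ replaced by a constant on $P$. **The Theorem therefore holds for $\overline{I_r}$, $\overline M$ and the quenched pressure.**

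The method needs a nonzero homogeneous field and a deformable background. It does not cover the periodic and lattice models of [4, 5]. It also leaves open the question raised in [1] on the sign of the magnetization for Poisson distributed vortices.

## Appendix A: Local bounds on the equilibrium state

### A.1 Energy and density

By the diamagnetic inequality [16], the kernel of $e^{-sh}$ is bounded in modulus by the free heat kernel. Counting both spins, for any real function $\vartheta$,

$$\mathrm{Tr}\,\vartheta e^{-sh}\vartheta\le\frac1{\pi s}\int_\Lambda\vartheta^2.\tag{32}$$

Since $w\ge0$, comparison with the ideal gas gives $-C|\Lambda|\le\Omega\le0$. It also shows that $K$ has discrete spectrum, and that the energy and the particle number have finite moments. The singularity $1/|z|$ is infinitesimally form bounded by the kinetic energy, so $w$ does not affect the $N$-particle form domains.

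We use an energy–entropy inequality of the type given in [17]. Let $\Psi_n$ be an eigenbasis of $K$ which diagonalizes the state, with definite particle numbers, energies $E_n$ and weights $q_n$. Let $\hat c(\psi)$ annihilate an electron in the orbital $\psi$, and put

$$R(\psi)=\sum_{n,m}q_n\,|(\Psi_m,\hat c(\psi)\Psi_n)|^2\,(E_m-E_n).$$

For $T>0$ and $s\ge0$, the inequality $x\ge-e^{-x}$ gives $q_n(E_m-E_n+s)\ge-Tq_me^{-s/T}$. Therefore

$$R(\psi)\ge-s\,\langle\hat c(\psi)^\dagger\hat c(\psi)\rangle-Te^{-s/T}\|\psi\|^2.\tag{33}$$

At $T=0$ we have $R\ge0$, so (33) holds without its last term.

Take $\vartheta(y)=e^{-|y-y_0|}$, with $y_0$ the centre of $\Delta$. Let $e_k,\lambda_k$ be the eigenfunctions and eigenvalues of $h$. The numbers $n_k=\langle\hat c(\vartheta e_k)^\dagger\hat c(\vartheta e_k)\rangle$ satisfy

$$0\le n_k\le\|\vartheta e_k\|^2,\qquad\sum_kn_k=\Big\langle\sum_i\vartheta(x_i)^2\Big\rangle,\qquad\sum_k\lambda_kn_k=\Big\langle\sum_i(\vartheta h\vartheta)_i\Big\rangle .$$

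With $s=\lambda_k/2$, (32) and (33) yield

$$\sum_kR(\vartheta e_k)\ge-\frac12\sum_k\lambda_kn_k-C.\tag{34}$$

For the opposite bound, let $\Psi$ be an $N$-particle eigenfunction of energy $E$. Use Parseval's identity in the first variable, then the eigenvalue equation tested against $\vartheta(x_1)^2\Psi$. In the sense of forms,

$$\begin{aligned}&\sum_k\big(\hat c(\vartheta e_k)\Psi,(K-E)\,\hat c(\vartheta e_k)\Psi\big)\\&\quad=-N\,\mathrm{Re}\Big(\vartheta(x_1)^2\Psi,\Big[h_1+V(x_1)-\mu-\frac Z2\sigma_{z,1}+\sum_{j\ge2}w(x_1-x_j)\Big]\Psi\Big).\end{aligned}$$

Here $\mathrm{Re}\,\vartheta^2h=\vartheta h\vartheta-\frac12|\nabla\vartheta|^2$ and $|\nabla\vartheta|=\vartheta$. Averaging over $\Psi$, we find, for a constant $c_1$,

$$\sum_kR(\vartheta e_k)\le-\sum_k(\lambda_k-c_1)\,n_k-E_w,\qquad E_w=\Big\langle\sum_{i\ne j}\vartheta(x_i)^2w(x_i-x_j)\Big\rangle .$$

Combining this with (34), and using (32) once more,

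$$\sum_k\Big(\frac{\lambda_k}4+1\Big)n_k+E_w\le C+\sum_k\Big(c_1+1-\frac{\lambda_k}4\Big)_+\|\vartheta e_k\|^2\le C.\tag{35}$$

Since $\|\vartheta\Pi\psi\|^2\le2\|\Pi\vartheta\psi\|^2+2\|\vartheta\psi\|^2$, and $\vartheta$ is bounded below on $\Delta$, (8) follows.

### A.2 Pairs

We use localization in Fock space [18]. Let $\Lambda',\Lambda''$ be open subsets of $\Lambda$. Let $b_1,b_2$ be smooth functions with bounded gradients and $b_1^2+b_2^2=1$, such that $b_1$ vanishes near $\Lambda\setminus\Lambda'$ and $b_2$ near $\Lambda\setminus\Lambda''$. Apply the isometry $\psi\mapsto(b_1\psi,b_2\psi)$ to every electron. This defines an isometry $\mathcal J$ from the Fock space of $\Lambda$ into the tensor product of those of $\Lambda'$ and $\Lambda''$.

Take $\Lambda'=\Lambda$, take for $\Lambda''$ the part of $\Lambda$ at distance less than $3$ from $y_0$, and let $b_2=1$ on $\Delta$. On $\Lambda''$, (32) with $\vartheta=1$ and $s=1/\lambda_k$ shows that the $k$-th eigenvalue of $h$ is at least $ck$. By the Pauli principle, $N''$ electrons in $\Lambda''$ have kinetic energy at least $cN''^2/2$. Pulling this inequality back by $\mathcal J$ and using (8),

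$$\langle N_\Delta(N_\Delta-1)\rangle\le\Big\langle\sum_{i\ne j}b_2(x_i)^2b_2(x_j)^2\Big\rangle\le C\Big\langle\sum_i(b_2hb_2)_i\Big\rangle\le C .$$

By the Cauchy–Schwarz inequality, $\langle N_\Delta N_{\Delta'}\rangle\le C$. Finally,

$$W(z)\le C(1+|z|)^{-4}+Cw(z)\,1_{|z|\le1}.$$

Together with the bound on $E_w$ in (35), this proves (9).

## Appendix B: Cutting the sample and the thermodynamic limit

### B.1 Cutting

The first inequality in (10) is Dirichlet monotonicity. For the second, put $Y=\Lambda\setminus\Lambda'$, and let $\Lambda''$ be the part of $\Lambda$ at distance less than $1$ from $Y$. Choose $b_1=0$ within distance $1/4$ of $Y$, and $b_2=0$ beyond distance $3/4$. The localization formula reads

$$b_1hb_1+b_2hb_2=h+Q,\qquad Q=\tfrac12\big(|\nabla b_1|^2+|\nabla b_2|^2\big).$$

The interaction between the two factors is nonnegative, so

$$\mathcal J^\dagger\big(K_{\Lambda'}\otimes1+1\otimes K_{\Lambda''}\big)\mathcal J\le K_\Lambda+\sum_iQ(x_i).$$

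The min-max principle, followed by the variational principle, gives

$$\Omega(\Lambda')+\Omega(\Lambda'')\le\Omega(\Lambda;V+Q)\le\Omega(\Lambda)+\Big\langle\sum_iQ(x_i)\Big\rangle .$$

By (8) the last term is at most $C\mathcal N(Y)$. Also $\Omega(\Lambda'')\ge-C|\Lambda''|\ge-C\mathcal N(Y)$. This proves (10).

To prove (11), remove the points within distance $1$ of $\partial P$ from each of $\Lambda$, $P$ and $\Lambda\setminus\overline P$. By (10), each grand potential changes by $O(|\partial P|)$. What remains of $\Lambda$ consists of an inner and an outer part, coupled only through $w\ge0$. Its grand potential is thus at least the sum of theirs. Taking their product state as a trial state and using (8), it exceeds that sum by at most

$$C\sum_{\Delta\ {\rm inner}}\ \sum_{\Delta'\ {\rm outer}}(1+\mathrm{dist}(\Delta,\Delta'))^{-4}\le C\sum_{\Delta\ {\rm inner}}(1+\mathrm{dist}(\Delta,\partial P))^{-2}\le C|\partial P| .$$

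### B.2 The pressure

Let $V=0$ and let the field be constant. By translation and gauge invariance, a square of integer side $\ell$ has a grand potential $-\ell^2p_\ell$ which does not depend on its position. Cut a square of side $k\ell$ into $k^2$ such squares. Repeated use of (11) gives $|p_{k\ell}-p_\ell|\le C/\ell$. Hence $|p_k-p_\ell|\le C/k+C/\ell$, and $p_\ell$ has a limit $p$, with

$$|p_\ell-p|\le C/\ell.\tag{36}$$

From a disc of radius $s$, extract one by one the maximal dyadic squares of side at least $1$ which it contains. Those of side $2^k$ lie within distance $2^{k+2}$ of the circle, so there are at most $Cs\,2^{-k}$ of them. By (11) and (36), each contributes an error $O(2^k)$. There are $O(\ln s)$ values of $k$, and the remainder of the disc has area $O(s)$. This proves the first estimate in (12).

Finally, change the field in a square of side $\ell$ by $t$, using the symmetric gauge about its centre. By (8) and the variational principle, $p_\ell$ changes by at most $C(|t|\ell+t^2\ell^2)$. For $|t|\le1$, take $\ell$ of order $|t|^{-1/2}$ and use (36). This gives the second estimate in (12), which for $|t|>1$ follows from the boundedness of $p$.
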